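# One congruence corrects two bursts of deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Sun, Yu, Ge and Elishco constructed explicit $q$-ary codes that correct two bursts of exactly $b$ deletions with redundancy $5\log n+O(\log\log n)$. We give a short, self-contained proof of a stronger statement. Read a word as an integer in base $q$ and reduce it modulo $(q^c-1)^2$, where $q^c$ is of order $n^2\log^2 n$. For at least half of all words, this one residue is enough to undo any two bursts of at most $b$ deletions. The resulting redundancy is $4\log n+4\log\log n+O(1)$. The proof uses only divisibility of integers and a union bound.

## 1. Introduction

Fix $q\ge2$ and $b\ge1$, and let $n>2b$. A *word* is an element $x=x_0\cdots x_{n-1}$ of $\{0,\dots,q-1\}^n$. The redundancy of a code $C$ is $\log(q^n/|C|)$. Logarithms are binary, and implied constants depend only on $q$ and $b$.

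The main theorem of Ye et al. [1, Theorem IV.1] gives, for $b>1$, an explicit code correcting two bursts of exactly $b$ deletions with redundancy at most

$$5\log n+\gamma\log\log n+O(1).$$

Here $\gamma=14b$ for $q=2$, and $\gamma=14b\lceil\log q\rceil+14$ for $q>2$.

A greedy choice of codewords already gives $4\log n+O(1)$, so the content of the theorem is its explicitness. The codewords are the words that pass a polynomial-time test and have a prescribed value of a specified checksum. Every value gives a code with polynomial-time decoding, and the pigeonhole principle supplies a value for which the code is large. We prove all of this for a different code.

### The construction

A *burst* is an interval of between $1$ and $b$ positions. A *deletion set* is a union of two bursts, which may overlap or coincide. Write $x\setminus D$ for the result of deleting the positions in $D$ from $x$. Distinct words $x,y$ are *confusable* if $x\setminus D=y\setminus E$ for some deletion sets $D,E$.

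For an integer vector $d$, put $\langle d\rangle=\sum_s d_sq^s$. Let $k$ be the least positive integer with

$$q^k\ge 600\,b^4q^{12b}\,n^2k^2, \tag{1}$$

and set

$$c=k+6,\qquad Q=q^c-1.$$

By minimality $q^k=O(n^2k^2)$, so $k=O(\log n)$ and $Q=O(n^2\log^2n)$.

The *residue* of a word $x$ is $\langle x\rangle \bmod Q^2$. Call $x$ *good* if no word confusable with $x$ has the same residue. Define

$$C_a=\{x:\ x\text{ is good and }\langle x\rangle\equiv a \pmod{Q^2}\}.$$

**Theorem.**

(a) *Every $C_a$ corrects two bursts of at most $b$ deletions each. Membership testing and decoding take polynomial time.*

(b) *At least half of all words are good. Hence some $C_a$ has redundancy at most*
$$1+2\log Q\le 4\log n+4\log\log n+O(1).$$

This gives the guarantee of [1, Theorem IV.1] for all $q$ and $b$, with smaller redundancy and without requiring the bursts to have equal length. The case $b=1$ gives that of [1, Theorem V.1]. Section 2 contains the whole proof. Section 3 adds two things that those theorems do not assert: near-linear decoding, and a polynomial-time encoder that also finds $a$.

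### Previous results

The proof in [1] imports two binary two-deletion codes [2, 3], an error-location lemma [4] and a single-burst code [5]. It then counts "regular" words, builds an auxiliary erasure code, and treats two configurations of errors with separate checksums.

In 2026, three groups obtained explicit codes for $t$ single-symbol edits by more general methods.

- Bui, Wang, Hagiwara and Vu [6] (binary) and Xie and Chen [7] ($q$-ary) achieve $2t\log n+O(\log\log n)$. They select a hash function from a family for each message. They protect its seed and value with a second error-correcting code, analyse errors at the boundary between the two parts, and recover the cost of the seed by making it carry data. An earlier one-stage version by Bui, Wang and Vu, described in [7, 8], has the same components and gives $(2t+1)\log n+O(\log\log n)$.
- Gabrys, Singhvi and Yaakobi [8] (binary) achieve $2t\log n+O(1)$. They build a parity-check matrix entry by entry using conditional expectations, which they evaluate by counting solutions of affine systems.

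Used as black boxes with $t=2b$, these results give leading term $4b\log n$ at best. Their methods are general, however, and adapting them to bursts is the simplest previous route to the theorem that we know. We therefore do not claim the coefficient $4$ as the contribution here. Without explicitness, En Gad [9] obtains $3\log n+O(\log\log n)$ for two bursts.

### What is new

It is easy to see that a *random* hash makes most words good, but that does not specify a checksum. The machinery in [6, 7, 8] turns this observation into a deterministic construction. We show that for two bursts the machinery is unnecessary, because one fixed formula already makes half of all words good. Our proof has no hash family, derandomization, auxiliary code, finite field or prime. It cites no result and treats all $q$ and $b$ alike.

Several ingredients have precedents. Keeping only the good words of one checksum class is standard expurgation, used in this form in [8]. Kas Hanna and El Rouayheb [10] showed that fixed parity checks correct a given deletion pattern for most messages. Our residue is a variant of Fletcher's checksum [11], and Lemma 1 is an integer version of Fire's argument for burst errors [12].

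As in [6, 7, 8], our membership test enumerates confusable words. It is polynomial, but slower than the regularity test of [1].

## 2. Proof of the theorem

For (a), list the $O(n^2)$ words from which the received word could have arisen. Any two of them are confusable and the transmitted word is good, so it is the only one with residue $a$. To test whether a word is good, compute the residues of the $O(n^4)$ words confusable with it.

The idea for (b) is as follows. Two confusable words agree outside two windows, and inside the windows one is a shifted copy of the other. If the windows are short, the residues must differ. If they are longer, equality of the residues determines many symbols of the words, and so is rare.

### What the residue detects

Call a set of positions *small* if it is one interval of at most $2k$ positions, or two disjoint intervals with at most $k$ positions in total.

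**Lemma 1.** *Let $d\in\mathbb Z^n$ vanish outside a small set, with $|d_s|\le2(q-1)$ for all $s$. If $Q^2$ divides $\langle d\rangle$, then $\langle d\rangle=0$.*

*Proof.* An interval of length $\ell$ starting at $i$ contributes $q^iA$ to $\langle d\rangle$, where $|A|<2q^\ell$. Note that $q$ is coprime to $Q$. For one interval we get $Q^2\mid A$ and $|A|<2q^{2k}<Q^2$, so $A=0$.

For two intervals of lengths $\ell$ and $m$, the number $\langle d\rangle$ is a power of $q$ times $A+q^jB$. Here $|A|<2q^\ell$, $|B|<2q^m$, $\ell+m\le k$ and $0<j<n$. Write $j=uc+v$ with $-m-3\le v<c-m-3$, so that $0\le u\le n$. Put

$$(\alpha,\beta)=(A,\;q^vB)\ \text{ if } v\ge0,\qquad (\alpha,\beta)=(q^{-v}A,\;B)\ \text{ if } v<0.$$

In both cases $|\alpha|,|\beta|<2q^{c-3}\le Q/2$, and $N=\alpha+q^{uc}\beta$ equals $\langle d\rangle$ up to a power of $q$. Since $q^c=1+Q$,

$$0\equiv N\equiv(\alpha+\beta)+uQ\beta\pmod{Q^2}.$$

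So $Q\mid\alpha+\beta$, which forces $\alpha=-\beta$. Then $Q$ divides $u\beta=-u\alpha$, and hence both $uA$ and $uB$.

Now $\min(|A|,|B|)<2q^{k/2}$, and $u\le n\le q^{k/2}$ by (1). So one of $uA,uB$ has absolute value below $2q^k<Q$ and must vanish. Thus $u=0$ or $\alpha=\beta=0$, and $N=(q^{uc}-1)\beta=0$. ∎

### The two windows

A *pattern* is a pair $(D,E)$ of deletion sets of equal size. A *collision* of this pattern is an ordered pair of distinct words $(x,y)$ with equal residues and $x\setminus D=y\setminus E$. Every word that is not good is the first member of some collision. It therefore suffices to show that all patterns together have at most $q^n/2$ collisions.

Fix a pattern. Let $\sigma$ be the increasing bijection from the positions outside $D$ to the positions outside $E$. Then $|\sigma(s)-s|\le2b$, and $x\setminus D=y\setminus E$ says that

$$y_{\sigma(s)}=x_s\qquad\text{for all } s\notin D. \tag{2}$$

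Let $W$ consist of all positions other than the fixed points of $\sigma$. It contains $D$ and $E$, and the two words of a collision agree outside $W$.

**Lemma 2.** *Every maximal interval of $W$ contains one of the two bursts of $D$. In particular, $W$ consists of at most two intervals.*

*Proof.* Let $I$ be a maximal interval of $W$. Any position adjacent to $I$ is fixed by $\sigma$. If $I$ missed $D$, the increasing map $\sigma$ would send $I$ into itself, and so would fix every point of $I$. Hence $I$ meets a burst of $D$, and by maximality contains it. ∎

**Lemma 3.** *If $W$ contains a small set $S$, the pattern has at most $q^{\,n-|S|+12b}$ collisions.*

*Proof.* Remove from $S$ the positions of $D$, and the first $2b$ and last $2b$ positions of each of its intervals. The remaining set $T$ has $|T|\ge|S|-10b$ and $\sigma(T)\subseteq S$. We claim that a collision $(x,y)$ is determined by $x$ outside $T$ and $y$ on $E$. This gives at most $q^{n-|T|+2b}$ collisions, as required.

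Let $(x,y)$ and $(x',y')$ be collisions that share these data, and put $e=x-x'$ and $f=y-y'$. Then $e$ vanishes outside $T$. By (2), $f$ vanishes outside $\sigma(T)$, and $f_{\sigma(s)}=e_s$ for $s\in T$. Also $Q^2$ divides $\langle x-y\rangle-\langle x'-y'\rangle=\langle e-f\rangle$. Lemma 1 applied to $e-f$ gives

$$\sum_{s\in T}e_sq^s=\sum_{s\in T}e_sq^{\sigma(s)}.$$

Suppose $e\ne0$, and let $s$ be its first nonzero position. Since $0<|e_s|<q$, the largest power of $q$ dividing the left side is $q^s$. For the right side it is $q^{\sigma(s)}$. So $\sigma(s)=s$, contradicting $s\in W$. Hence $e=f=0$. ∎

### The count

There are at most $(bn)^2$ deletion sets. We sort the patterns by the size of $W$.

- **$|W|\le k$.** Then $W$ is small. Lemma 1 applied to $x-y$ would give $\langle x\rangle=\langle y\rangle$, that is, $x=y$. So there are no collisions.

- **$k<|W|\le4k$.** The first $k$ positions of $W$ form a small set, so the pattern has at most $q^{n-k+12b}$ collisions. By Lemma 2, every position of $E$ is at distance less than $4k$ from the start of one of the two bursts of $D$. Given $D$, this leaves at most $(16kb)^2$ choices for $E$. So there are at most $256\,b^4n^2k^2$ such patterns.

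- **$|W|>4k$.** Then $W$ contains an interval of $2k$ positions, so the pattern has at most $q^{n-2k+12b}$ collisions. There are at most $b^4n^4$ such patterns.

By (1), the total number of collisions is at most

$$q^n\,b^4q^{12b}\left(\frac{256\,n^2k^2}{q^k}+\frac{n^4}{q^{2k}}\right)\le q^n\,b^4q^{12b}\,\frac{257\,n^2k^2}{q^k}<\frac{q^n}2. \tag{3}$$

So at least $q^n/2$ words are good. The $Q^2$ codes $C_a$ partition the good words, so one of them has at least $q^n/(2Q^2)$ elements. This proves the theorem. ∎

## 3. Two algorithmic supplements

Neither statement is needed for the theorem.

**Proposition 4.** *Given $a$ and the received word, a codeword of $C_a$ can be recovered in time $n(\log n)^{O(1)}$.*

*Proof.* Let $z$ be the received word. The candidates are the words $z_{[0,i)}\,g\,z_{[i,j)}\,h\,z_{[j,|z|)}$ with $0\le i\le j\le|z|$, where $g,h$ are strings of length at most $b$ and $|g|+|h|=n-|z|$. Put $Z_i=\langle z_{[0,i)}\rangle$. The value of a candidate is

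$$Z_i+q^i\langle g\rangle+q^{|g|}(Z_j-Z_i)+q^{j+|g|}\langle h\rangle+q^{|g|+|h|}\bigl(\langle z\rangle-Z_j\bigr).$$

For each of the $O(1)$ pairs $(g,h)$, this has the form $F(i)+G(j)$. All values of $F$ and $G$ modulo $Q^2$ can be computed with $O(n)$ operations on $O(\log n)$-bit integers. For $j=0,1,\dots,|z|$, insert $F(j)$ with its index into a balanced search tree, and look up $a-G(j)$ modulo $Q^2$. This finds a candidate with residue $a$, which must be the transmitted word. ∎

The next proof uses the signed-count form of enumerative coding [13] due to Gabrys, Singhvi and Yaakobi [8]. Dynamic programming replaces their linear algebra.

**Proposition 5.** *In deterministic polynomial time, one can find a residue $a$ and an integer $L\ge q^n/(2Q^2)$, and evaluate and invert an injection $\{1,\dots,L\}\to C_a$.*

*Proof.* Let $\nu(x)$ be the number of collisions with first member $x$, summed over all patterns. Thus $x$ is good exactly when $\nu(x)=0$. For a prefix $w$, let $\Phi_a(w)$ be the sum of $1-\nu(x)$ over the words $x$ that begin with $w$ and have residue $a$.

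This number is computable in polynomial time. To count the relevant collisions of one pattern, choose $(x_s,y_s)$ for $s=0,1,\dots,n-1$ in turn. Remember only the two partial sums modulo $Q^2$, whether the words have differed yet, and the last $2b$ symbols of each word. These symbols suffice to check (2). This is a dynamic program with $O(Q^4)$ states, and there are $O(n^4)$ patterns. The words with prefix $w$ and residue $a$ are counted in the same way.

Let $\varepsilon$ be the empty prefix. By (3), $\sum_a\Phi_a(\varepsilon)\ge q^n/2$. Try all $a$, keep one that maximizes $L=\Phi_a(\varepsilon)$, and write $\Phi=\Phi_a$.

To encode $i\in\{1,\dots,L\}$, start at $w=\varepsilon$ and maintain $1\le i\le\Phi(w)$. Since $\Phi(w)=\sum_{r=0}^{q-1}\Phi(wr)$, there is a least symbol $r$ with $\sum_{r'\le r}\Phi(wr')\ge i$. Subtract $\sum_{r'<r}\Phi(wr')$ from $i$ and append $r$ to $w$. The invariant is preserved, even when some terms are negative.

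After $n$ steps we reach a word $x$ with $1\le i\le\Phi(x)\le1$. So $x\in C_a$ and $i=1$. The original message is $1$ plus the total subtracted, which can be recomputed from $x$. ∎
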